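\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bl}{{\boldsymbol \ell}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bu}{{\boldsymbol u}}

\begin{document}
\title{The capacity of optical reading: An exact formula for entangled probes,\\ and error-free bits at the Holevo rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much information can be read from a passive optical memory whose pixels modulate amplitude and phase, when each pixel is probed with $N_S$ photons on average. We give a single-letter capacity formula that holds at any loss. It allows any number of modes per pixel, entanglement across pixels, and retained idlers. Without loss, the capacity exceeds the Holevo limit $g(N_S)$ of the optical channel for every $N_S>0$, which answers a question posed in 2012. The excess is unbounded: the capacity is $\ln(N_S\ln N_S)+o(1)$ nats per pixel. With transmissivity $\kappa<1$ it is $\ln\{N_S\ln[1/(1-\kappa)]\}+o(1)$, against $\ln(\kappa N_S)+o(1)$ for laser light, and the quantum advantage is strict for every $\kappa$ and $N_S$. Adaptive probing does not change these asymptotes. Finally, we extend the single-photon W-state reader of Guha and Shapiro to a multi-photon reader that recovers $Mg(N_S)-O(\ln M)$ nats from $M$ lossless phase pixels with exactly zero error. No reader of such pixels has a higher asymptotic rate, even with unlimited adaptive passes.
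\end{abstract}
\maketitle

\section{Introduction}

An optical disc emits no light of its own. Its data are recovered by illuminating it and examining the reflection, on which each pixel has left an attenuation and a phase shift. Reading therefore differs from optical communication in two ways. The party who holds the data cannot choose the light. The party who chooses the light also detects it, and so can keep a quantum system that is entangled with it.

Pirandola~\cite{Pir11} showed that entangled light can identify a pixel more reliably than classical light, and a capacity theory for coded memories followed~\cite{PLG11,LP16}. Guha and Shapiro~\cite{GS} showed that the number of bits read per photon has no upper limit. Their W-state probe reads lossless phase pixels without error at $N_S\ln(1/N_S)$ nats per pixel, where $1/N_S$ is the length of a Hadamard code. They left multimode and idler-assisted probes for later work, and speculated that multi-photon probes might outperform lasers in the presence of loss. The best rate known to us for a lossless memory is
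\begin{equation}
g(N_S)=(1+N_S)\ln(1+N_S)-N_S\ln N_S,
\end{equation}
the Holevo capacity of a lossless optical mode~\cite{Gio04}. It is reached with vanishing error by phase coding, and it is optimal for single-mode probes without idlers~\cite{GDN11,WGTL12}. Wilde, Guha, Tan and Lloyd~\cite{WGTL12} recorded as open whether an idler-assisted (``Type III'') reader can exceed it.

Later work has given partial answers. Nair and Yen~\cite{NY11} identified optimal probes for lossy image sensing, and Nair~\cite{Nair12} bounded the information available about one lossy phase shift. Tanggara {\em et al.}~\cite{Tan23} characterized the best amplitude and phase modulation of a fixed probe. Das and Wilde~\cite{DW19} defined reading capacity for adaptive readers. Most recently, Singh, Huang and Wilde~\cite{SHW26} gave computable upper and lower bounds on it for finite-dimensional cells under an energy constraint. To our knowledge, neither the capacity of the model in Ref.~\cite{GS} nor the Type III question has been settled.

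This paper settles both. We show that the capacity is a classical optimization over the number of photons sent and the number lost. From this formula we deduce that entangled probes beat lasers at every loss, and that without loss they beat $g(N_S)$ by an amount that grows as $\ln\ln N_S$. We then raise the W state's error-free rate to $g(N_S)$ for every $N_S$, and prove that this is optimal for lossless phase pixels.

\section{Capacity of optical reading}\label{sec:cap}

We use the model of Ref.~\cite{GS}. A uniformly distributed message $U\in{\cal U}$ sets the reflectivities $\eta_m$ and phases $\theta_m$ of $M$ pixels. Pixel $m$ is probed with $K$ signal modes, each of which returns as
\begin{equation}
\hat a_R=\sqrt{\eta_m}\,e^{i\theta_m}\hat a_S+\sqrt{1-\eta_m}\,\hat a_E ,
\end{equation}
with $\hat a_E$ in vacuum. Phases are unrestricted. System loss is included by requiring $\eta_m\in[0,\kappa]$, where $0<\kappa\le1$. A {\em phase-only} memory has $\eta_m=\kappa$ for all $m$. The mean number of photons sent to each pixel, summed over its $K$ modes and averaged over messages, is at most $N_S$. Information is in nats unless bits are stated.

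A {\em parallel} reader prepares any joint state of the $MK$ signal modes and an idler system, and finishes with any joint measurement. An {\em adaptive} reader~\cite{DW19} visits the pixels in turn and may apply any quantum operation between visits. Their capacities, in nats per pixel, are $C$ and $C_{\rm ad}$. We write $C_{\rm coh}$ for the capacity with a coherent-state probe and an optimal joint-detection receiver. We take up two questions:
\begin{enumerate}
\item {\bf Capacity}---What is $C$, and how does it compare with $C_{\rm coh}$, $g(N_S)$ and $C_{\rm ad}$?
\item {\bf Error exponent}---Up to what rate can lossless phase pixels be read with no error at all?
\end{enumerate}
This section answers the first, and Sec.~\ref{sec:zero} the second.

Two elementary facts will be used repeatedly. First, $H(Y)\le-\E\ln\tilde P(Y)$ for any distribution $\tilde P$. Second, the sum of a nonnegative unimodal function over the integers is at most its maximum plus its integral. Suppose that $Y$ is integer valued and $\E\,{\rm dist}(Y,[a,b])\le\sigma$. Taking $\tilde P(y)\propto\exp[-{\rm dist}(y,[a,b])/\sigma^{3/2}]$ gives
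\begin{equation}\label{eq:window}
H(Y)\le\ln\bigl(b-a+1+2\sigma^{3/2}\bigr)+\sigma^{-1/2}.
\end{equation}

\subsection{Coherent-state probe: the benchmark}

A $K$-mode coherent state is a single-mode one in a suitable basis, and it returns as a coherent state. The Holevo information is thus the entropy of the average returned state. This is at most the sum over pixels of the photon-count entropies, with equality for independent pixels and uniform phases. The Holevo--Schumacher--Westmoreland (HSW) theorem~\cite{HSW} then gives (compare Refs.~\cite{GDN11,Tan23})
\begin{equation}\label{eq:coh}
C_{\rm coh}=\max H(X),\qquad X\,|\,\eta\sim{\rm Poisson}(\eta N_S),
\end{equation}
where the maximum is over laws of $\eta$ on $[0,\kappa]$. It is attained, because these laws form a compact set and entropy is continuous on distributions of bounded mean.

If $\eta$ is uniform, every value of $X$ has probability at most $1/(\kappa N_S)$, so $C_{\rm coh}\ge\ln(\kappa N_S)$. Equation~\eqref{eq:window}, with $[a,b]=[0,\kappa N_S]$ and $\sigma=\sqrt{\kappa N_S}$, gives a matching upper bound. Hence
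\begin{equation}\label{eq:cohasym}
C_{\rm coh}=\ln(\kappa N_S)+o(1),\qquad N_S\to\infty .
\end{equation}

\subsection{Arbitrary probe: the exact capacity}

Let $\eta\in[0,\kappa]$ and $N\in\{0,1,\ldots\}$ be random variables with $\E N\le N_S$. They stand for a pixel's reflectivity and the number of photons sent to it. Let $L$, the number lost, have conditional law
\begin{equation}
W_\eta(\ell|n)=\binom n\ell(1-\eta)^\ell\eta^{\,n-\ell}.
\end{equation}
Define
\begin{equation}\label{eq:J}
J=H(N|L,\eta)+I(\eta;L|N)=H(N|\eta)-H(L|\eta)+H(L|N).
\end{equation}
In the first form, $H(N|L,\eta)$ is the information carried by the phase: it is the photon-number uncertainty that survives the loss. The term $I(\eta;L|N)$ is the information carried by the amplitude.

\begin{theorem}\label{thm:cap}
For every $K\ge1$, $\kappa$ and $N_S$,
\begin{equation}\label{eq:main}
C=\sup_{\eta,\,N\ {\rm independent}}J,\qquad\qquad
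C\le C_{\rm ad}\le\bar C\equiv\sup_{\eta,\,N\ {\rm arbitrary}}J .
\end{equation}
Product probes with one signal mode and one idler mode per pixel suffice to achieve $C$. For a phase-only memory, $C=C_{\rm ad}=\sup H(N|L)$ with $\eta=\kappa$.
\end{theorem}

{\em Achievability.} Suppose first that $N\le n_0$, with distribution $p_n$. Probe each pixel with the number-diagonal state $\sum_n\sqrt{p_n}\,|n\rangle_S|n\rangle_I$, as in Ref.~\cite{NY11}. The pixel $(\eta,\theta)$ returns $\sum_\ell|v_\ell\rangle\langle v_\ell|$, where
\begin{equation}
|v_\ell\rangle=\sum_n\sqrt{p_nW_\eta(\ell|n)}\;e^{i(n-\ell)\theta}\,|n-\ell\rangle_S|n\rangle_I .
\end{equation}
These vectors are orthogonal, since $\ell$ is the difference between the idler and signal photon numbers. The mean output entropy is therefore $H(L|\eta)$. Now draw $\theta$ uniformly from $n_0+1$ equally spaced phases, independently of $\eta$. The average output is diagonal in the Fock basis and has entropy $H(N,L)$. The Holevo information is $H(N,L)-H(L|\eta)$, which equals $J$ when $\eta$ and $N$ are independent. It depends on the law of $\eta$ through finitely many averages of continuous functions. By Carath\'eodory's theorem that law can be taken to have finite support, and the HSW theorem shows that $J$ is achievable.

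For unbounded $N$, let $N'$ be $N$ conditioned on $N\le n_0$, with loss count $L'$. Then $\E N'\le N_S$. As $n_0\to\infty$, we have $H(N')\to H(N)$ and $H(L'|N')\to H(L|N)$. Concavity of entropy gives $H(L|\eta)\ge\Pr(N\le n_0)\,H(L'|\eta)$. By the second form of Eq.~\eqref{eq:J}, the truncated rates have lower limit at least $J$.

{\em Converse.} We first replace the pixel by one that reports how many photons it lost. Loss-count flags have also been used to study entanglement distribution~\cite{PS26,MPPR26}. Let $\hat N$ be the total photon number of the $K$ signal modes, with spectral projectors $\Pi_n$. The {\em flagged pixel} is the channel
\begin{equation}
\rho\mapsto\sum_\ell F_\ell\,\rho\,F_\ell^\dagger\otimes|\ell\rangle\langle\ell|_L,
\qquad F_\ell=\sqrt{W_\eta(\ell|\hat N)}\;e^{i\theta\hat N}.
\end{equation}
Write $\bn=(n_1,\ldots,n_K)$ and $\bl=(\ell_1,\ldots,\ell_K)$, with sums $n$ and $\ell$. The true pixel's Kraus operator for losing $\bl$ is $e^{-i\theta\ell}G_\bl F_\ell$, where
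\begin{equation}
G_\bl=\sum_{\bn\ge\bl}\left[\binom n\ell^{-1}\prod_k\binom{n_k}{\ell_k}\right]^{1/2}|\bn-\bl\rangle\langle\bn| .
\end{equation}
By Vandermonde's identity, the sum of $G_\bl^\dagger G_\bl$ over all $\bl$ with sum $\ell$ is the projector onto $\hat N\ge\ell$. So the true pixel is the flagged pixel followed by a channel that depends on neither $\eta$ nor $\theta$. It suffices to bound readers of flagged pixels.

Consider the visit to one pixel. Let $S$ denote its signal modes and $B$ everything else the reader holds. Given $U=u$, let $\rho_u$ be the state of $BS$ before the visit, and $\sigma_u$ the state of $BSL$ after it. Let $\bar\rho=\E\rho_U$. Define the joint law of $(U,\eta,N,L)$ by $\eta=\eta(U)$, $p(n|u)=\tr\Pi_n\rho_u$, and $L\sim W_\eta(\cdot|N)$. We claim that
\begin{equation}\label{eq:step}
I(U;BSL)_\sigma\le I(U;BS)_\rho+J .
\end{equation}

Let $\Delta(\cdot)=\sum_n\Pi_n(\cdot)\Pi_n$. We use two standard properties of the relative entropy~\cite{OP}. For any state $\tau$, the Holevo information is at most $\E D(\sigma_U\|\tau)$, with equality at the average state. If $\Delta\tau=\tau$, then $D(\sigma\|\tau)=D(\sigma\|\Delta\sigma)+D(\Delta\sigma\|\tau)$. Choose
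\begin{equation}
\tau=\sum_{n,\ell}P(\ell|n)\,\Pi_n\bar\rho\,\Pi_n\otimes|\ell\rangle\langle\ell|,
\qquad P(\ell|n)=\Pr(L=\ell|N=n).
\end{equation}
Then
\begin{equation}\label{eq:split}
I(U;BSL)_\sigma\le\E D(\sigma_U\|\Delta\sigma_U)+\E D(\Delta\sigma_U\|\tau).
\end{equation}

For a pure state $\omega$, $D(\omega\|\Delta\omega)$ equals the entropy of its photon-number distribution. By purification and data processing, that entropy is an upper bound for mixed $\omega$. Apply this to each block $L=\ell$ of $\sigma_u$. The first term in Eq.~\eqref{eq:split} is then at most $H(N|L,U)\le H(N|L,\eta)$.

For the second term, note that $\Delta\sigma_u=\sum_{n,\ell}W_{\eta(u)}(\ell|n)\,\Pi_n\rho_u\Pi_n\otimes|\ell\rangle\langle\ell|$ has the same block structure as $\tau$. Therefore
\begin{equation}
D(\Delta\sigma_u\|\tau)=D(\Delta\rho_u\|\Delta\bar\rho)+\sum_np(n|u)\,D\bigl(W_{\eta(u)}(\cdot|n)\,\|\,P(\cdot|n)\bigr).
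\end{equation}
On averaging over $u$, the first piece is at most $I(U;BS)_\rho$ by data processing, and the second equals $I(\eta;L|N)$. This proves Eq.~\eqref{eq:step}.

The reader starts with no information about $U$, and its own operations cannot add any. As in Ref.~\cite{DW19}, we sum over the visits and apply Fano's inequality. For word-error probability $P_e$ this gives
\begin{equation}
(1-P_e)\ln|{\cal U}|-\ln2\le\sum_{m=1}^MJ_m ,
\end{equation}
where $J_m$ is the value of $J$ at pixel $m$. Thus $C_{\rm ad}\le\bar C$.

For a parallel reader, the signal modes of pixel $m$ are untouched until they reach that pixel. Their photon-number distribution does not depend on $U$, however they are entangled with other systems. So $N$ and $\eta$ are independent at every pixel, which gives the converse for $C$. For a phase-only memory $\eta$ is constant, and the two suprema coincide. \hfill$\square$

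The function $J$ is concave in the joint law of $(\eta,N)$, because conditional entropy is concave and $H(L|N,\eta)$ is linear. The bound $\bar C$ therefore also holds if the photon budget is imposed only on average over the pixels. Under that weaker constraint, time sharing replaces $C$ by its least concave majorant in $N_S$.

\subsection{Entangled probe: beating the laser and the Holevo limit}

\begin{theorem}\label{thm:beat}
(a) For all $0<\kappa\le1$ and $N_S>0$, we have $C>C_{\rm coh}$.

(b) For $\kappa=1$ and all $N_S>0$, with $s=N_S/(1+N_S)$,
\begin{equation}\label{eq:beatg}
C\ge g(N_S)+s\ln\bigl[1+e^{-g(N_S)/s}\bigr]>g(N_S).
\end{equation}
\end{theorem}

{\em Proof of (a).} Give $\eta$ a law that attains Eq.~\eqref{eq:coh}, and let $N$ be an independent Poisson variable of mean $N_S$. Given $\eta$, the counts $X=N-L$ and $L$ are independent Poisson variables. Hence
\begin{equation}
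J=H(X,L)-H(L|\eta,X)=C_{\rm coh}+I(\eta;L|X).
\end{equation}
If $\eta$ is not constant, it remains nonconstant given $X=0$. The mean of $L$ depends on $\eta$, so the last term is positive.

If $\eta$ is constant, then $\eta>0$ and $J=H(N|L)=C_{\rm coh}$. Add $\epsilon(1,-2,1)$ to $(p_0,p_1,p_2)$, which preserves normalization and mean. The derivative of $H(N|L)$ with respect to $p_n$ is
\begin{equation}
-\sum_\ell W_\eta(\ell|n)\ln\Pr(N=n|L=\ell)=\eta N_S-n\eta\ln(\eta N_S)+\E[\ln X!\,|\,N=n].
\end{equation}
The terms affine in $n$ cancel, and $J$ increases by $\epsilon\eta^2\ln2+O(\epsilon^2)$.

{\em Proof of (b).} Use the two-mode squeezed vacuum, for which $H(N)=g(N_S)$ and $\Pr(N>0)=s$. Let a fraction $\epsilon$ of the pixels be dark ($\eta=0$) and the rest be perfectly reflective. With $h$ the binary entropy,
\begin{equation}
J=(1-\epsilon)\,g(N_S)+s\,h(\epsilon).
\end{equation}
Maximizing over $\epsilon$ gives Eq.~\eqref{eq:beatg}. \hfill$\square$

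Part (a) confirms the speculation of Ref.~\cite{GS} for idler-assisted probes. Part (b) answers the question of Ref.~\cite{WGTL12}. The gain arises because the idler certifies that photons were sent. A dark pixel is then a new letter, distinguishable from the vacuum component of the probe. At $N_S=1$ this simple scheme reads $2+\frac12\log_2(17/16)\approx2.04$ bits per pixel, while $g(1)$ is $2$ bits.

A second signal mode also breaks the limit, with no idler. Take the probe $\sum_n\sqrt{p_n}\,|\phi_n\rangle$, where $p_n$ is geometric with mean $N_S$, $|\phi_2\rangle=|0,2\rangle$, and $|\phi_n\rangle=|n,0\rangle$ otherwise. Lossless phase letters carry $g(N_S)$ nats and never produce $|0,1\rangle$. A letter with $\eta=1/2$ produces that state with probability $p_2/2$. Using this letter with probability $\epsilon$ gives Holevo information at least $(1-\epsilon)g(N_S)+\frac12\epsilon p_2\ln(1/\epsilon)$. This exceeds $g(N_S)$ for small $\epsilon$.

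\subsection{Dim probe: the ultimate photon efficiency}

At low flux the quantum advantage is small, even for adaptive readers.

\begin{theorem}\label{thm:dim}
If $\kappa=1$, then $\bar C\le g(N_S)+N_S\ln(1+N_S)$. If $\kappa<1$ and $1+1/(\kappa N_S)\ge(1-\kappa)^{-1/\kappa}$, then $\bar C\le g(\kappa N_S)$. Consequently, for fixed $\kappa$ and $N_S\to0$, each of $C_{\rm coh}/N_S$, $C/N_S$ and $C_{\rm ad}/N_S$ equals $\kappa\ln[e/(\kappa N_S)]+O(N_S)$.
\end{theorem}

{\em Proof.} Let $k=\E[\eta N]\le\kappa N_S$, and let $d$ be the binary relative entropy. We have $H(N|L,\eta)\le H(N-L)\le g(k)$. Comparison with $W_{\eta'}$ gives $I(\eta;L|N)\le\E[N\,d(\eta\|\eta')]$ for any $\eta'\in(0,1)$.

For $\kappa<1$, take $\eta'=\kappa$. Convexity gives $d(\eta\|\kappa)\le-(1-\eta/\kappa)\ln(1-\kappa)$, so
\begin{equation}
J\le g(k)-(N_S-k/\kappa)\ln(1-\kappa).
\end{equation}
For $\kappa=1$, take $\eta'=1/(1+N_S)$ and use $d(\eta\|\eta')\le-\eta\ln\eta'-(1-\eta)\ln(1-\eta')$. This gives
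\begin{equation}
J\le g(k)+k\ln(1+N_S)+(N_S-k)\ln(1+1/N_S).
\end{equation}
Since $g'(k)=\ln(1+1/k)$, the hypotheses make both bounds nondecreasing for $k\le\kappa N_S$. Setting $k=\kappa N_S$ proves the two inequalities. Finally, with $x=\kappa N_S$, we have $g(x)\le x\ln(e/x)+x^2/2$, while $C_{\rm coh}\ge H({\rm Poisson}(x))\ge x\ln(e/x)$. \hfill$\square$

\subsection{Bright probe: the ultimate encoding efficiency}

\begin{theorem}\label{thm:bright}
For fixed $\kappa$ and $N_S\to\infty$, each of $C$, $C_{\rm ad}$ and $\bar C$ equals $\ln(\Lambda N_S)+o(1)$, where
\begin{equation}
\Lambda=\ln\frac1{1-\kappa}\quad(\kappa<1),\qquad\qquad\Lambda=\ln N_S\quad(\kappa=1).
\end{equation}
\end{theorem}

Throughout the proof, $t=1-\eta$ is the loss and we use the second form of Eq.~\eqref{eq:J}.

{\em Lower bound on $C$.} Fix $\delta\in(0,1)$. Let $N$ be uniform on the integers from $a=\lceil(1-\delta)N_S\rceil$ to $b=\lfloor N_S\rfloor$. Independently, give $t$ the density $1/(\Lambda_1t)$ on $[t_1,1]$, where $\Lambda_1=\ln(1/t_1)$. We take $t_1=1-\kappa$ if $\kappa<1$, and $t_1=(\ln N_S)/N_S$ if $\kappa=1$. In both cases $t_1N_S\to\infty$ and $\Lambda_1/\Lambda\to1$.

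Given $t$, the mean distance of $L$ from $[ta,tb]$ is at most $\E|L-tN|\le\sqrt{tb}$. By Eq.~\eqref{eq:window}, the entropy of $L$ given $t$ is at most $\ln[t(b-a+1)]+o(1)$, uniformly in $t\ge t_1$. Hence
\begin{equation}\label{eq:low1}
H(N)-H(L|\eta)\ge-\E\ln t-o(1).
\end{equation}
For $1\le\ell\le n$, the beta integral gives
\begin{equation}
P(\ell|n)\le\frac1{\Lambda_1}\int_0^1\binom n\ell t^{\ell-1}(1-t)^{n-\ell}\,dt=\frac1{\Lambda_1\ell}.
\end{equation}
It follows that $H(L|N)\ge\Pr(L\ge1)\ln\Lambda_1+\E\ln\max(L,1)$.

Here $\Pr(L=0)\le e^{-t_1a}$, so $\Pr(L=0)\ln\Lambda_1\to0$. Given $n$ and $t$, the binomial law satisfies $\E[1/(L+1)]\le1/(tn)$, and Jensen's inequality gives $\E\ln(L+1)\ge\ln(tn)$. Also, $\ln\max(L,1)\ge\ln(L+1)-2/(L+1)$. Therefore
\begin{equation}\label{eq:low2}
H(L|N)\ge\ln\Lambda_1+\E\ln t+\ln a-o(1).
\end{equation}
Adding Eqs.~\eqref{eq:low1} and \eqref{eq:low2} gives $C\ge\ln[(1-\delta)\Lambda N_S]-o(1)$, and $\delta$ is arbitrary.

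{\em Upper bound on $\bar C$.} We start with an entropy-gain estimate of the kind used by Holevo~\cite{Hol10}. Fix $\eta$, and let $N$ have conditional mean $\mu$. The channel $W_\eta$ maps the geometric law of mean $\nu$ to that of mean $t\nu$. Data processing for the relative entropy to these laws gives, conditionally on $\eta$,
\begin{equation}
H(N)-H(L)\le\ln\frac{1+\nu}{1+t\nu}+\mu\left[\ln\Bigl(1+\frac1\nu\Bigr)-t\ln\Bigl(1+\frac1{t\nu}\Bigr)\right],
\end{equation}
with the last term read as zero at $t=0$. Dropping that term and averaging over $\eta$, we find for every $\nu>0$
\begin{equation}\label{eq:gain}
H(N|\eta)-H(L|\eta)\le-\E\ln(t+1/\nu)+(N_S+1)/\nu .
\end{equation}
It remains to bound $H(L|N)\le-\E\ln\tilde P(L|N)$ with a suitable $\tilde P$.

For $\kappa=1$ and $n\ge1$, take $\tilde P(\ell|n)=1/[Z_n(\ell/n+1/\nu)]$ on $0\le\ell\le n$. The normalizer obeys $Z_n\le\nu+n\ln(1+\nu)$. Jensen's inequality gives
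\begin{equation}
\E[-\ln\tilde P(L|n)\,|\,n,t]\le\ln[\nu+n\ln(1+\nu)]+\ln(t+1/\nu).
\end{equation}
This also holds for $n=0$, where the left side vanishes. Adding Eq.~\eqref{eq:gain} and using Jensen's inequality again,
\begin{equation}
\bar C\le\ln[\nu+N_S\ln(1+\nu)]+(N_S+1)/\nu .
\end{equation}
The choice $\nu=N_S\sqrt{\ln N_S}$ gives $\bar C\le\ln(N_S\ln N_S)+o(1)$.

For $\kappa<1$, we have $t\ge t_0\equiv1-\kappa$, so we may let $\nu\to\infty$ in Eq.~\eqref{eq:gain}. For $n\ge1$, take $\tilde P(\ell|n)=f_n(\ell/n)/Z_n$, where
\begin{equation}
f_n(x)=\frac{\exp[-n^{1/4}(t_0-x)_+]}{\max(x,t_0)},\qquad0\le x\le1 .
\end{equation}
This function is unimodal, so $Z_n\le\Lambda n+(1+n^{3/4})/t_0$. Given $n$ and $t$,
\begin{equation}
\E(t_0-L/n)_+\le\tfrac12\E|L/n-t|\le1/(4\sqrt n).
\end{equation}
Since $\max(x,t_0)=x+(t_0-x)_+$, Jensen's inequality now gives
\begin{equation}
\E[-\ln\tilde P(L|n)\,|\,n,t]-\ln t\le\ln Z_n+\frac{n^{1/4}+1/t_0}{4\sqrt n}\le\ln(\Lambda n+cn^{3/4}+c),
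\end{equation}
where $c$ depends only on $\kappa$. Taking $c\ge1/t_0$ makes the outer inequality valid for $n=0$ too. The right side is concave and increasing in $n$, so $\bar C\le\ln(\Lambda N_S+cN_S^{3/4}+c)$. \hfill$\square$

Comparison with Eq.~\eqref{eq:cohasym} shows that a bright laser needs $\Lambda/\kappa$ times as many photons to match the best entangled probe. This factor is about $1.39$ at $\kappa=0.5$ and $2.56$ at $\kappa=0.9$. Without loss it diverges, and
\begin{equation}
C-g(N_S)=\ln\ln N_S-1+o(1).
\end{equation}
The density $1/t$ explains the double logarithm. Reducing a pixel's loss sharpens the reading of both its phase and its amplitude. As a result, each decade of $t$ between $1/N_S$ and $1$ holds about the same number of distinguishable letters, and there are of order $\ln N_S$ such decades.

\section{Error exponent of lossless phase reading}\label{sec:zero}

We now set $\eta_m=1$ for all $m$, as in the W-state scheme. That scheme has zero error, and hence an infinite error exponent, at rate $N_S\ln(1/N_S)$. For small $N_S$ it falls short of $g(N_S)$ by about one nat per photon, and it gives no positive rate for $N_S\ge1$. For bright probes, $Q$ equally spaced phases of one pixel can be read without error using $(Q-1)/2$ photons~\cite{NYG12}. The resulting rate $\ln(2N_S+1)$ also falls short of $g(N_S)$. The next theorem closes both gaps.

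\begin{theorem}\label{thm:zero}
Fix $N_S>0$.

(a) For all large $M$, there is a phase code with $\ln|{\cal U}|\ge Mg(N_S)-O(\ln M)$ that a parallel reader decodes with zero error. The reader uses $K=1$, no idler, and at most $N_S$ photons on average at each pixel.

(b) Let a reader make any finite number of adaptive passes over any of the pixels, with total mean photon number at most $MN_S$. Then, for every phase code, its Holevo information about $U$ is at most $Mg(N_S)$.
\end{theorem}

Thus the error exponent is infinite at every rate below $g(N_S)$. By Fano's inequality, it is zero at every rate above $g(N_S)$.

\subsection{Syndrome-state probe: linear code, Fourier measurement}

We superpose photon patterns, with equal weight on each syndrome of a linear code. Related superpositions appear in quantum algorithms for oracle interrogation and polynomial interpolation~\cite{vD98,CvD16}. Here the weights must be exactly equal, and the photon budget must be met at every pixel.

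Let $w=\lfloor MN_S\rfloor-1$, and let $T$ be the set of patterns $\bn=(n_1,\ldots,n_M)$ containing $w$ photons. Stirling's formula gives
\begin{equation}
\ln|T|=\ln\binom{M+w-1}{w}=Mg(N_S)-O(\ln M).
\end{equation}
Choose a prime $Q$ with $w<Q\le2w$, and let $r$ be the largest integer with $Q^r\le|T|/(Mw)^2$. For a matrix $A\in\mathbb Z_Q^{r\times M}$, call $A\bn\bmod Q$ the syndrome of $\bn$. Let $T_\bs$ be the set of patterns in $T$ with syndrome $\bs$, and put $\mu(\bs)=|T_\bs|/|T|$.

Distinct members of $T$ are distinct modulo $Q$. For uniformly random $A$, they therefore share a syndrome with probability $Q^{-r}$. As in the leftover hash lemma~\cite{ILL89}, this gives $\E\sum_\bs[\mu(\bs)-Q^{-r}]^2\le1/|T|$. By the Cauchy--Schwarz inequality, some $A$ satisfies
\begin{equation}\label{eq:hash}
\frac12\sum_\bs|\mu(\bs)-Q^{-r}|\le\frac12\sqrt{Q^r/|T|}\le\frac1{2Mw}.
\end{equation}
Fix this $A$. The set $\Sigma$ of syndromes with nonempty $T_\bs$ contains more than half of $\mathbb Z_Q^r$. So $\Sigma$ meets $\bs-\Sigma$ for every $\bs$, and every syndrome is a sum of two members of $\Sigma$. In particular, each $\bs\notin\Sigma$ is the syndrome of some pattern $\bn_\bs$ with $2w$ photons. Define
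\begin{equation}
|\bs\rangle=\begin{cases}|T_\bs|^{-1/2}\sum_{\bn\in T_\bs}|\bn\rangle,&\bs\in\Sigma,\\[2pt] |\bn_\bs\rangle,&\bs\notin\Sigma,\end{cases}
\qquad\qquad|\psi\rangle=Q^{-r/2}\sum_\bs|\bs\rangle .
\end{equation}
The states $|\bs\rangle$ are orthonormal, because they involve disjoint sets of Fock states.

Store the message $\bu\in\mathbb Z_Q^r$ in the phases $\theta_m=2\pi(\bu^{\sf T}A)_m/Q$. The probe $|\psi\rangle$ returns as
\begin{equation}
|\psi_\bu\rangle=Q^{-r/2}\sum_\bs e^{2\pi i\,\bu\cdot\bs/Q}\,|\bs\rangle .
\end{equation}
These states form a Fourier basis of the span of the $|\bs\rangle$. Measuring in that basis yields $\bu$ with certainty. The information read is $r\ln Q\ge\ln|T|-2\ln(Mw)-\ln(2w)$, as required.

It remains to check the budget. The total variation distance between the probe's photon distribution and the uniform distribution on $T$ equals the left side of Eq.~\eqref{eq:hash}. The uniform distribution puts $w/M$ photons on each pixel on average, and no pattern used has more than $2w$ photons. Each pixel therefore receives on average at most $w/M+2w/(2Mw)=(w+1)/M\le N_S$ photons. This proves (a).

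The W-state reader is the instance of this design with $Q=2$, one photon, and all binary $r$-tuples as the columns of $A$. Perfect codes give other small instances. For example, let $A$ be the parity-check matrix of the binary Golay code. Its $2048$ syndromes correspond one-to-one to the binary patterns of weight at most three on $23$ pixels. Their uniform superposition reads $11$ error-free bits with $5842/2048\approx2.85$ photons. That is $3.86$ bits per photon at $N_S\approx0.124$, where the W-state formula gives $3.01$.

\subsection{Multi-pass probe: arbitrary code, arbitrary receiver}

Theorem~\ref{thm:cap} does not cover repeated visits to a pixel. For (b) we combine the dimension count of Farhi {\em et al.}~\cite{FGGS99} with a potential function, in the spirit of the adversary method for expected query cost~\cite{BY23}.

Purify the reader, so that its state given $U=u$ is a vector $|\psi_u\rangle$. Form the state $|{\cal U}|^{-1/2}\sum_u|u\rangle|\psi_u\rangle$, and let $\rho$ be the reduced state of its first register. The reader's Holevo information is at most the von Neumann entropy $H(\rho)$. Initially $\rho$ is the pure state $|+\rangle=|{\cal U}|^{-1/2}\sum_u|u\rangle$, and the reader's own operations do not change $\rho$.

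Let $Z_m=\sum_ue^{i\theta_m(u)}|u\rangle\langle u|$ and $Z^\bn=\prod_mZ_m^{n_m}$. A pass applies $\sum_\bn Z^\bn\otimes\Pi_\bn$, where $\Pi_\bn$ projects onto $n_m$ photons at pixel $m$ for all $m$. It therefore acts on the first register as
\begin{equation}\label{eq:pass}
\rho=\sum_\bn\rho_\bn\ \longmapsto\ \sum_\bn Z^\bn\rho_\bn Z^{-\bn},
\end{equation}
where $\rho_\bn\ge0$ and $\tr\rho_\bn$ is the probability that pattern $\bn$ is sent.

Write $|\bn|=\sum_mn_m$. Let $V_j$ be the span of the vectors $Z^\bn|+\rangle$ with $|\bn|\le j$, and let $P_j$ be its projector. The union $V$ of these spaces is finite dimensional and invariant under every $Z_m$, so it always supports $\rho$. On $V$, define
\begin{equation}
\Gamma=\sum_{j\ge0}(1-P_j).
\end{equation}
Because $Z^\bn V_j\subseteq V_{j+|\bn|}$, we have $Z^{-\bn}P_{j+|\bn|}Z^\bn\ge P_j$. Bounding the first $|\bn|$ terms of the sum by the identity gives
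\begin{equation}
Z^{-\bn}\,\Gamma\,Z^\bn\le\Gamma+|\bn| .
\end{equation}
By Eq.~\eqref{eq:pass}, a pass raises $\tr\Gamma\rho$ by at most its mean photon number. Since $\Gamma|+\rangle=0$, the final state has $\tr\Gamma\rho\le MN_S$.

The eigenvalue $j$ of $\Gamma$ has multiplicity $\dim V_j-\dim V_{j-1}\le\binom{M+j-1}{j}$. Thus $\tr x^\Gamma\le(1-x)^{-M}$ for $0<x<1$. The Gibbs variational principle gives
\begin{equation}
H(\rho)\le MN_S\ln(1/x)-M\ln(1-x).
\end{equation}
At $x=N_S/(1+N_S)$ the right side is $Mg(N_S)$, which proves (b). \hfill$\square$

\section{Conclusions and Discussion}

We found the capacity of optical reading for arbitrary parallel probes and arbitrary loss. Neither extra modes nor entanglement across pixels improves on one signal mode and one idler per pixel. Such a probe beats laser light at every loss and brightness. In a lossless memory it also beats $g(N_S)$, by an unbounded margin, provided that the pixels modulate amplitude as well as phase. If they modulate phase alone, $g(N_S)$ is the limit even for multi-pass adaptive readers, and it can be reached with no error at all.

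Several questions remain. We determined the adaptive capacity exactly for phase-only memories, and asymptotically for dim and bright probes. For amplitude-modulated memories at intermediate $N_S$, we have only the bounds $C\le C_{\rm ad}\le\bar C$. We have not determined the lossy capacity without idlers. Our results also assume ideal idler storage and no thermal noise, and the zero-error construction assumes no loss. Finally, the W-state reader needs only one photon, beam splitters and detectors, whereas our readers use general quantum measurements. We do not know how much of the improvement can be realized with linear optics.

\begin{thebibliography}{99}
\bibitem{Pir11} S. Pirandola, Phys. Rev. Lett. {\bf 106}, 090504 (2011).
\bibitem{PLG11} S. Pirandola, C. Lupo, V. Giovannetti, S. Mancini, and S. L. Braunstein, New J. Phys. {\bf 13}, 113012 (2011).
\bibitem{LP16} C. Lupo and S. Pirandola, ``Super-additivity and entanglement assistance in quantum reading,'' arXiv:1603.01433.
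\bibitem{GS} S. Guha and J. H. Shapiro, ``Capacity of optical reading, Part 1: Reading boundless error-free bits using a single photon,'' arXiv:1207.6435.
\bibitem{Gio04} V. Giovannetti, S. Guha, S. Lloyd, L. Maccone, J. H. Shapiro, and H. P. Yuen, Phys. Rev. Lett. {\bf 92}, 027902 (2004).
\bibitem{GDN11} S. Guha, Z. Dutton, R. Nair, J. H. Shapiro, and B. J. Yen, ``Information capacity of quantum reading,'' in {\em Laser Science} (2011).
\bibitem{WGTL12} M. M. Wilde, S. Guha, S.-H. Tan, and S. Lloyd, ``Explicit capacity-achieving receivers for optical communication and quantum reading,'' arXiv:1202.0518.
\bibitem{NY11} R. Nair and B. J. Yen, ``Optimal quantum states for image sensing in loss,'' arXiv:1107.1190.
\bibitem{Nair12} R. Nair, ``Fundamental quantum limits in optical metrology from rate-distortion theory,'' arXiv:1204.3761.
\bibitem{Tan23} A. Tanggara {\em et al.}, ``Quantum-optimal information encoding using noisy passive linear optics,'' arXiv:2304.12365.
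\bibitem{DW19} S. Das and M. M. Wilde, ``Quantum reading capacity: General definition and bounds,'' arXiv:1703.03706.
\bibitem{SHW26} V. Singh, Z. Huang, and M. M. Wilde, ``Efficiently computable bounds on the energy-constrained quantum reading capacity,'' arXiv:2610.08945.
\bibitem{HSW} A. S. Holevo, IEEE Trans. Inf. Theory {\bf 44}, 269 (1998); B. Schumacher and M. D. Westmoreland, Phys. Rev. A {\bf 56}, 131 (1997).
\bibitem{PS26} S. Pirandola and G. Spedalieri, ``Finite-energy two-way assisted capacities: Exact formulas for multimode loss and fading,'' arXiv:2610.18731.
\bibitem{MPPR26} A. Mandal, C. Piveteau, H. D. Pfister, and J. M. Renes, ``Efficient capacity-achieving entanglement generation with application to pure-loss bosonic channels,'' arXiv:2610.03674.
\bibitem{OP} M. Ohya and D. Petz, {\em Quantum Entropy and Its Use} (Springer, 1993).
\bibitem{Hol10} A. S. Holevo, ``The entropy gain of infinite-dimensional quantum evolutions,'' Dokl. Math. {\bf 82}, 730 (2010).
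\bibitem{NYG12} R. Nair, B. J. Yen, S. Guha, J. H. Shapiro, and S. Pirandola, ``Symmetric $M$-ary phase discrimination using quantum-optical probe states,'' arXiv:1206.0673.
\bibitem{vD98} W. van Dam, ``Quantum oracle interrogation: Getting all information for almost half the price,'' in {\em Proc. FOCS} (1998).
\bibitem{CvD16} A. M. Childs, W. van Dam, S.-H. Hung, and I. E. Shparlinski, ``Optimal quantum algorithm for polynomial interpolation,'' in {\em Proc. ICALP} (2016).
\bibitem{ILL89} R. Impagliazzo, L. A. Levin, and M. Luby, ``Pseudo-random generation from one-way functions,'' in {\em Proc. STOC} (1989).
\bibitem{FGGS99} E. Farhi, J. Goldstone, S. Gutmann, and M. Sipser, Phys. Rev. A {\bf 60}, 4331 (1999).
\bibitem{BY23} A. Belovs and D. Yolcu, ``One-way ticket to Las Vegas and the quantum adversary,'' arXiv:2301.02003.
\end{thebibliography}
\end{document}
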